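\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\E{{\mathbf{E}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\F{{\mathcal{F}}}
\newcommand\eps{\varepsilon}
\newcommand\Per{\operatorname{Per}}
\newcommand\Det{\operatorname{Det}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{On the permanent of random Bernoulli matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tao and Vu that an $n \times n$ matrix of independent random signs has permanent of magnitude $n^{(\frac12+o(1))n}$ with high probability. The proof yields the lower bound $e^{-O(n)}\sqrt{n!}$ with failure probability $O(n^{-1/2}\log^2 n)$.
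\end{abstract}

\maketitle

\section{Introduction}

Let $M_n=(a_{ki})$ be an $n\times n$ matrix whose entries are independent and uniform on $\{-1,+1\}$. Its \emph{permanent} is
$$ \Per(M_n) := \sum_{\sigma\in S_n}\prod_{k=1}^n a_{k\sigma(k)}. $$
The $n!$ terms of this sum are orthonormal random variables, so
\begin{equation}\label{variance}
\E|\Per(M_n)|^2=n!.
\end{equation}
This suggests that the permanent is typically of size about $\sqrt{n!}=n^{(\frac12+o(1))n}$, which Tao and Vu confirmed in 2008.

\begin{theorem}[Tao--Vu \cite{TV}]\label{tv}
With probability $1-o(1)$, one has $|\Per(M_n)|=n^{(\frac12+o(1))n}$. Moreover, there is an absolute constant $c>0$ for which
$$ \P\bigl(|\Per(M_n)|\ge n^{(\frac12-\eps)n}\bigr)\ge 1-n^{-c} $$
whenever $\eps>0$ and $n\ge n_0(\eps)$.
\end{theorem}

Their proof exposes the rows in order and has two main parts. In the growth phase, a martingale argument tracks both the number and the size of the large minors. In the endgame, a family of large minors with disjoint complements is constructed and then kept alive through the last rows.

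Kwan and Sauermann \cite{KS} later proved an analogue for symmetric matrices. Hunter, Kwan and Sauermann \cite{HKS} showed that $\Per(M_n)$ takes any given value with exponentially small probability. They also state, without details, that adding the growth phase of \cite{TV} to their argument gives an exponential probability bound in Theorem \ref{tv}. Recently Chen \cite{Chen} raised the lower bound to $e^{-O(n)}\sqrt{n!}$, with failure probability $n^{-c}$. That proof replaces the growth phase by an analysis of the sum of the squared permanents of the minors, based on the Berry--Esseen and Azuma inequalities, and it retains the endgame of \cite{TV}. For Gaussian entries, Koehler and Leung \cite{KL} determined the typical size up to polynomial factors, by a method that uses rotational invariance.

The purpose of this note is to give a much shorter proof of Theorem \ref{tv}. The upper bound is immediate from \eqref{variance}, since Markov's inequality gives $\P(|\Per(M_n)|>n\sqrt{n!})\le n^{-2}$. For the lower bound we prove the following.

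\begin{theorem}\label{main}
As $n\to\infty$,
$$ \P\bigl(|\Per(M_n)|<e^{-11n}\sqrt{n!}\bigr)=O\Bigl(\frac{\log^2 n}{\sqrt n}\Bigr). $$
\end{theorem}

Since $n!\ge (n/e)^n$, this implies Theorem \ref{tv} with any fixed $0<c<1/2$.

\begin{remark}
Theorem \ref{main} also contains the main result of \cite{Chen}. The exponent quoted in \cite{TV} is $c=1/10$, and $1/2$ is named there as the apparent limit of the method. We do not recover the exponential probability bound of \cite{HKS}.
\end{remark}

The proof rests on one observation. Expand the permanent of a $k\times k$ Bernoulli matrix along its last row. By symmetry, the leading $(k-1)\times(k-1)$ minor is equally likely to be the largest, the second largest, \dots, or the smallest of the $k$ cofactors. If it is the $r$th largest, then the Littlewood--Offord inequality shows that the permanent usually exceeds it by a factor of order at least $\sqrt r$, and falls below it with probability at most $1/\sqrt r$.

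This observation does the work of both the growth phase and the endgame. It shows that along a fixed chain of nested minors, the permanent is very unlikely to stay small unless it drops at some step. It also shows that the last few leading minors are unlikely to drop at all. What remains is to find a chain without drops that ends at one of these last leading minors, and a greedy rule does this.

\begin{remark}
Several ingredients come from earlier work. Row exposure, the use of the Littlewood--Offord inequality on the cofactor expansion, and the greedy extension of a minor by means of its conditionally independent children are all from \cite{TV}; see in particular Lemmas 4.1, 4.2 and 6.1 there. The product $\prod_s(1-2^{-s})$ in Section \ref{greedy-sec} arises in the same way in \cite[Proposition 2.3]{HKS}. Symmetry between the columns is exploited, in other ways, in \cite{HKS} and \cite{KL}. Our greedy rule lists the columns according to an infinite Mallows permutation \cite{GO}, and its returns to the leading minors are the regeneration times used in \cite{BB}. Revealing a random order from the end, as in Lemma \ref{ranks}, is known as backwards analysis \cite{Sei}. No result from these papers is assumed below.
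\end{remark}

Section \ref{tools-sec} recalls the Littlewood--Offord inequality. Section \ref{red-sec} deduces Theorem \ref{main} from three propositions, and each of the last three sections proves one of them. We write $[k]:=\{1,\dots,k\}$, and logarithms are natural.

\section{Probabilistic tools}\label{tools-sec}

Apart from the inequalities of Markov, Chebyshev and H\"older, we need only Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Erd}. We recall its proof in order to fix the constant.

\begin{lemma}[Littlewood--Offord--Erd\H{o}s]\label{lo}
Let $\lambda,t>0$, and let $v_1,\dots,v_k$ be real numbers, at least $r\ge1$ of which have absolute value at least $\lambda$. If $a_1,\dots,a_k$ are independent uniform signs, then
$$ \P(|a_1v_1+\dots+a_kv_k|<t\lambda)\le \frac{\lceil t\rceil}{\sqrt r}. $$
\end{lemma}

\begin{proof}
We may assume that $v_1,\dots,v_r\ge\lambda$, and condition on $a_{r+1},\dots,a_k$. The vectors $(a_1,\dots,a_r)$ for which the sum lies in a given half-open interval of length $2\lambda$ form an antichain. By Sperner's theorem, their total probability is at most $2^{-r}\binom{r}{\lfloor r/2\rfloor}\le r^{-1/2}$. Finally, $\lceil t\rceil$ such intervals cover $(-t\lambda,t\lambda)$.
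\end{proof}

\section{Preliminary reductions}\label{red-sec}

We view $M_n$ as the top left corner of an infinite array $(a_{ki})_{k,i\ge1}$ of independent uniform signs, and let $\F_k$ be the $\sigma$-algebra generated by the first $k$ rows. For a set $A$ of $k$ positive integers, let $M_A$ be the minor with rows $[k]$ and columns $A$. With the convention $\Per(M_\emptyset):=1$, expansion along row $k=|A|\ge 1$ reads
\begin{equation}\label{expand}
\Per(M_A)=\sum_{i\in A}a_{ki}\Per(M_{A\setminus\{i\}}).
\end{equation}
The sets $A\setminus\{i\}$ are called the \emph{parents} of $A$. Put
$$ w(A):=|\Per(M_A)|,\qquad w_k:=w([k]). $$
Thus $w_0=1$, and we want a lower bound for $w_n$.

A \emph{chain of length $m$} is a sequence of sets $\emptyset=A_0\subset A_1\subset\dots\subset A_m$ of positive integers with $|A_k|=k$. It is \emph{monotone} if
$$ w(A_0)\le w(A_1)\le\dots\le w(A_m). $$
Suppose that the column added at step $k$ is the $g_k$th smallest positive integer outside $A_{k-1}$. The numbers $g_1,\dots,g_m\ge1$ determine the chain, and we call their sum its \emph{cost}. If the cost is at most $3n$, then the partial sums $g_1+\dots+g_k$ form a subset of $[3n]$ from which the chain can be recovered. Hence
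\begin{equation}\label{count}
\text{there are at most $8^n$ chains of cost at most $3n$.}
\end{equation}

From now on $L:=\lceil4\log n\rceil$, and $n$ is large enough that $L^2<n$. The first proposition supplies a monotone chain that ends at a leading minor of almost full size.

\begin{proposition}[A cheap monotone chain]\label{greedy}
With probability at least $1-4/n$, there is a monotone chain of cost at most $3n$ that ends at $[m]$ for some $m$ with $n-L^2\le m\le n$.
\end{proposition}

The second will carry us from $[m]$ to $[n]$.

\begin{proposition}[Leading minors rarely drop]\label{drop}
For every $k\ge1$,
$$ \P(w_k<w_{k-1})\le\frac{2}{\sqrt k}. $$
\end{proposition}

The third provides all of the growth.

\begin{proposition}[Monotone chains grow]\label{grow}
For every deterministic chain $A_0\subset\dots\subset A_m$ with $m\ge1$, and every $\delta>0$,
$$ \P\bigl(\text{the chain is monotone and } w(A_m)<\delta\sqrt{m!}\,\bigr)\le3^m\delta^{1/3}. $$
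\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{greedy}--\ref{grow}]
Take $\delta:=e^{-10n}$, so that $\delta^{1/3}\le 28^{-n}$. Apply Proposition \ref{grow} to each chain of cost at most $3n$ and length at most $n$. By \eqref{count} and the union bound, outside an event of probability at most $8^n3^n28^{-n}=(6/7)^n$, every such chain that is monotone satisfies $w(A_m)\ge\delta\sqrt{m!}$, where $m$ is its length.

By Proposition \ref{greedy}, outside a further event of probability at most $4/n$, one of these monotone chains ends at $[m]$ with $n-L^2\le m\le n$. By Proposition \ref{drop}, outside a further event of probability at most $2L^2/\sqrt{n-L^2}$, we have
$$ w_{n-L^2}\le w_{n-L^2+1}\le\dots\le w_n. $$
The three exceptional events have total probability $O(n^{-1/2}\log^2n)$. If none of them occurs and $n$ is large, then
\[
w_n\ge w_m\ge e^{-10n}\sqrt{m!}\ge e^{-10n}n^{-L^2/2}\sqrt{n!}\ge e^{-11n}\sqrt{n!}. \qedhere
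\]
\end{proof}

\section{A greedy chain of minors}\label{greedy-sec}

In this section we prove Proposition \ref{greedy}. We build a random chain in which $A_k$ depends only on the first $k$ rows.

Suppose that $A:=A_{k-1}$ has been chosen. Condition on the first $k-1$ rows, and then on the entries $a_{kj}$ with $j\in A$. For each $i\notin A$, the expansion \eqref{expand} gives
$$ \Per(M_{A\cup\{i\}})=a_{ki}\Per(M_A)+b_i, $$
where $\Per(M_A)$ and $b_i$ are fixed by the conditioning. Call $i$ \emph{favourable} if $a_{ki}$ equals the sign of $b_i\Per(M_A)$, the sign of $0$ being taken as $+1$. For such a column there is no cancellation, and
$$ w(A\cup\{i\})=w(A)+|b_i|\ge w(A). $$
Under the conditioning, the columns $i\notin A$ are favourable independently, each with probability $1/2$. Let $i_k$ be the smallest favourable column, which exists almost surely, and set $A_k:=A\cup\{i_k\}$.

The resulting chain is monotone. Each of its numbers $g_k$ is $\F_k$-measurable and satisfies
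$$ \P(g_k>s\mid\F_{k-1})=2^{-s}\qquad(s=0,1,2,\dots). $$
So the $g_k$ are independent geometric variables, with mean $2$ and variance $2$. By Chebyshev's inequality and the union bound,
\begin{equation}\label{cheap}
g_1+\dots+g_n\le3n\qquad\text{and}\qquad\max_{k\le n}g_k\le L,
\end{equation}
except with probability at most $2/n+n2^{-L}\le3/n$.

For each of the $L$ values $m=n,\,n-L,\,\dots,\,n-(L-1)L$, let $E_m$ be the event that
$$ g_m\le1,\quad g_{m-1}\le2,\quad\dots,\quad g_{m-L+1}\le L. $$
These events involve disjoint blocks of the $g_k$, so they are independent. Each has probability
$$ \prod_{s=1}^L(1-2^{-s})\ge\frac12\Bigl(1-\sum_{s\ge2}2^{-s}\Bigr)=\frac14. $$
Hence at least one of them holds, except with probability at most $(3/4)^L\le1/n$.

Suppose that $E_m$ and \eqref{cheap} both hold. Then $g_k\le m-k+1$ for every $k\le m$. Since $|A_{k-1}|=k-1$, it follows that $i_k\le k-1+g_k\le m$ for every $k\le m$, and so $A_m=[m]$. The chain $A_0\subset\dots\subset A_m$ has cost at most $3n$ by \eqref{cheap}. This proves Proposition \ref{greedy}. \qed

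\section{Ranking the parents}\label{rank-sec}

For a finite set $A$ and $i\in A$, define the \emph{rank} of the parent $A\setminus\{i\}$ to be
$$ r(A,i):=\#\{j\in A:\ w(A\setminus\{j\})\ge w(A\setminus\{i\})\}, $$
and put $r_k:=r([k],k)$. Then $r_k\ge1$, and $r_k$ is $\F_{k-1}$-measurable. In the expansion \eqref{expand} of $\Per(M_{[k]})$, exactly $r_k$ of the coefficients have absolute value at least $w_{k-1}$. Lemma \ref{lo} therefore gives
\begin{equation}\label{step}
\P(w_k<t\,w_{k-1}\mid\F_{k-1})\le\lceil t\rceil\,r_k^{-1/2}\qquad(t>0).
\end{equation}
(When $w_{k-1}=0$, the left side vanishes.) The next lemma shows that the ranks tend to be large.

\begin{lemma}[Ranks are usually large]\label{ranks}
For every $m\ge1$ and $S\subset[m]$,
$$ \E\prod_{k\in S}r_k^{-1/2}\le\prod_{k\in S}\frac{2}{\sqrt k}. $$
\end{lemma}

\begin{proof}
List the parents of a $k$-element set $A$ in non-increasing order of $w$. The $j$th parent in the list has rank at least $j$. So, whatever the entries of the array,
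\begin{equation}\label{average}
\frac1k\sum_{i\in A}r(A,i)^{-1/2}\le\frac1k\sum_{j=1}^kj^{-1/2}\le\frac2{\sqrt k}.
\end{equation}

Let $\pi$ be a uniformly random permutation of $[m]$, independent of the array. Putting the first $m$ columns in the order $\pi(1),\dots,\pi(m)$ preserves the law of the array, and a permanent does not depend on the order of its columns. Thus $(r_k)_{k\le m}$ has the same law as $(r_k')_{k\le m}$, where
$$ r'_k:=r\bigl(\pi([k]),\pi(k)\bigr). $$

Now fix the array. The values $\pi(k+1),\dots,\pi(m)$ determine $r'_{k+1},\dots,r'_m$ and the set $\pi([k])$, and given these values $\pi(k)$ is uniform on that set. By \eqref{average}, the conditional expectation of $(r'_k)^{-1/2}$ given these values is at most $2/\sqrt k$. Applying this to the elements $k\in S$ in increasing order removes the factors of the product one at a time, and proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{drop}]
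By \eqref{step} with $t=1$ and Lemma \ref{ranks} with $S=\{k\}$, we have $\P(w_k<w_{k-1})\le\E\,r_k^{-1/2}\le2/\sqrt k$.
\end{proof}

\section{Growth along monotone chains}\label{grow-sec}

Finally we prove Proposition \ref{grow}. The chain is deterministic, so after relabelling the columns we may assume that $A_k=[k]$ for all $k\le m$. Define
$$ X_k:=\begin{cases}(w_{k-1}/w_k)^{1/2}&\text{if }0<w_{k-1}\le w_k,\\ 0&\text{otherwise,}\end{cases} $$
and let $X:=X_1\cdots X_m$. If the chain is monotone, then the product telescopes to $X=w_m^{-1/2}$, because $w_0=1$.

Write $u:=r_k^{-1/4}$. For every $s>0$ we have
$$ \P(X_k>s\mid\F_{k-1})\le 2u^2s^{-2}. $$
Indeed, for $s<1$ this follows from \eqref{step} with $t=s^{-2}$, since then $\lceil t\rceil\le2t$. For $s\ge1$ the left side is zero, since $X_k\le1$. Integrating in $s$ gives
$$ \E(X_k\mid\F_{k-1})\le u+\int_u^\infty2u^2s^{-2}\,ds=3u. $$
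In other words, the $\F_k$-measurable variable $r_k^{1/4}X_k$ has conditional expectation at most $3$ given $\F_{k-1}$.

Let $R:=(r_1\cdots r_m)^{1/2}$. Iterating the last bound, and applying Lemma \ref{ranks} with $S=[m]$, we obtain
$$ \E(R^{1/2}X)\le3^m\qquad\text{and}\qquad\E(R^{-1})\le\frac{2^m}{\sqrt{m!}}. $$
H\"older's inequality now eliminates $R$:
$$ \E(X^{2/3})\le\bigl(\E(R^{1/2}X)\bigr)^{2/3}\bigl(\E(R^{-1})\bigr)^{1/3}\le3^m(m!)^{-1/6}. $$
If the chain is monotone and $w_m<\delta\sqrt{m!}$, then $X^{2/3}=w_m^{-1/3}>\delta^{-1/3}(m!)^{-1/6}$. By Markov's inequality, this has probability at most $3^m\delta^{1/3}$. This proves Proposition \ref{grow}, and with it Theorems \ref{main} and \ref{tv}. \qed

\end{document}
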